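\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\overline P{}}

\begin{document}

\begin{flushleft}
{\Large\bf A rank formula for orthogonal polynomial transforms and the cost of the butterfly algorithm}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{Abstract.}
The butterfly algorithm applies a matrix quickly if certain submatrices have small numerical rank. For orthogonal polynomial and associated Legendre transforms, its use has largely rested on experiments. We bound these ranks from both sides by eigenvalue counts of Jacobi matrices, and prove that their mean is bounded for every three-term recurrence and every set of real nodes. Consequently, each such transform of size $N$ has a butterfly factorization of cost $O(N\log N\log(1/\eps))$ at block tolerance $\eps$. \\
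We also determine the behavior of the dyadic butterfly algorithm for the spherical harmonic transform of degree $N$. At fixed tolerance, the largest rank is of exact order $N^{1/3}$, while the total cost is of exact order $N^2\log^2N$. A version of the mean rank bound is given for Sturm--Liouville operators.
\\[3mm]
\textbf{AMS MSC 2020:} 65F55, 65T50, 42C05, 33C55, 47B36 \\
\textbf{Keywords:} Butterfly algorithm, numerical rank, Jacobi matrix, displacement rank, spherical harmonic transform
}

\section{Introduction}

We consider matrices $M=(M_{l,j})$, with $0\le l<n$ and $1\le j\le N$, whose columns solve a \textit{three-term recurrence}
\begin{equation}\label{rec}
x_jM_{l,j}=a_lM_{l-1,j}+b_lM_{l,j}+a_{l+1}M_{l+1,j},\qquad 0<l<n-1.
\end{equation}
Our standing assumptions are:
\begin{itemize}
\item[$\rhd$] the coefficients $a_l,b_l$, $0\le l<n$, are real;
\item[$\rhd$] the nodes $x_1,\dots,x_N$ are real and strictly monotone;
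\item[$\rhd$] $M$ is scaled so that its operator norm is at most $1$.
\end{itemize}
The basic example is $M_{l,j}=\sqrt{w_j}\,p_l(x_j)$, where $p_l$ are the orthonormal polynomials of a measure and $x_j,w_j$ are Gaussian nodes and weights. This is the eigenvector matrix of a Jacobi matrix. Other nodes and weights, and other solutions of the recurrence, are admitted as well.

The \textit{butterfly algorithm} \cite{MB,OWR} multiplies $M$ with a vector by means of low-rank approximations to submatrices $M_{I,\Lambda}$, where $I$ is an interval of rows and $\Lambda$ an interval of columns. It has cost $O(N\log N)$ for $n=N$ if all such blocks with $O(N)$ entries have bounded numerical rank. This hypothesis is known as the \textit{rank property} or the \textit{complementary low-rank property}. O'Neil, Woolfe, and Rokhlin \cite{OWR} found experimentally that the algorithm works well for orthogonal polynomials, and Tygert \cite{T3} based a fast spherical harmonic transform on it. To our knowledge it has remained open which rank bounds hold for these transforms, and hence what the algorithm costs.

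Let $\rank_\eps T$ be the number of singular values of $T$ that exceed $\eps$. Throughout the paper,
\[
0<\eps\le\tfrac12,\qquad k:=\lceil\log_2(2/\eps)\rceil\ge2 .
\]
Let $J_I$ be the symmetric tridiagonal matrix with diagonal entries $b_l$, $l\in I$, and off-diagonal entries $a_l$, $l\in I\setminus\{\min I\}$. We write $\nu_I(S)$ for the number of its eigenvalues in $S$, counted with multiplicity. For an interval $\Gamma$ and $c>0$, the concentric interval of length $c|\Gamma|$ is denoted by $c\Gamma$. Our main result reads as follows.

\begin{theorem}\label{T1}
Let $M$ be as above, and let $I$ be an interval of rows.
\begin{enumerate}
\item[\rm(i)] Let $\Gamma$ be a compact interval of positive length and $\Lambda=\{j:x_j\in\Gamma\}$. Then
\begin{equation}\label{up}
\rank_\eps M_{I,\Lambda}\le\nu_I(2\Gamma)+2k .
\end{equation}
If the rows of $M$ with index in $I$ are orthonormal, then also
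\begin{equation}\label{low}
\rank_\eps M_{I,\Lambda}\ge\rank_{3/4}M_{I,\Lambda}\ge\nu_I(\tfrac12\Gamma)-2 .
\end{equation}
\item[\rm(ii)] For any pairwise disjoint intervals of columns $\Lambda_1,\dots,\Lambda_q$,
\begin{equation}\label{sum}
\sum_{i=1}^q\rank_\eps M_{I,\Lambda_i}\le5|I|+34kq .
\end{equation}
\end{enumerate}
\end{theorem}

\noindent Part (ii) says that the rank property always holds in the mean. The constants depend neither on the coefficients nor on the spacing of the nodes. Individual ranks may be large, but this can be compensated by adapting the column partitions. Butterfly factorizations and their cost are described in Definition \ref{D1}.

\begin{theorem}\label{T2}
Every matrix $M$ as above has a butterfly factorization with tolerance $\eps$ whose cost is at most
\[
68k\big(N+21n+42n\lceil\log_2n\rceil\big).
\]
It is obtained by greedily merging adjacent intervals of columns.
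\end{theorem}

\subsection*{Spherical harmonic transforms}

Let $\Pb_l^m$, $l\ge m\ge0$, be the associated Legendre functions, normalized in $L^2(-1,1)$, and put $\Pb_l^m:=0$ for $l<m$. Let $x_j,w_j$ be the nodes and weights of the $N$-point Gauss--Legendre rule, ordered by decreasing $x_j$. Up to fast Fourier transforms, the spherical harmonic transform consists of the matrices
\begin{equation}\label{Mm}
M^{(m)}_{l,j}=\sqrt{w_j}\,\Pb_l^m(x_j),\qquad 0\le l<N,\quad1\le j\le N,
\end{equation}
for $0\le m<N$. They satisfy \eqref{rec} with $b_l=0$ and
\begin{equation}\label{al}
a_l=\sqrt{\frac{l^2-m^2}{4l^2-1}}\quad(l>m),\qquad a_l=0\quad(l\le m).
\end{equation}
The rows with $l\ge m$ are orthonormal, since $\Pb_l^m\Pb_{l'}^m$ is a polynomial of degree at most $2N-2$.

The usual butterfly algorithm has fixed dyadic partitions, in which every block has $sN$ entries for some parameter $s$. For this algorithm we obtain matching upper and lower bounds.

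\begin{theorem}\label{T3}
Let $s\le N$ be powers of two and $L:=\log_2(2N/s)$. For the dyadic butterfly factorization of $M^{(m)}$ with leaf size $s$ and tolerance $\eps$, let $r_m$ be the largest rank of a block and $\mathcal C_m$ the cost.
\begin{enumerate}
\item[\rm(i)] For all $0\le m<N$,
\[
r_m\lesssim k+(s^2N)^{1/3},\qquad\mathcal C_m\lesssim NL\Big(\frac{k^2}s+sL\Big).
\]
\item[\rm(ii)] If $N/8\le m\le3N/8$ and $N/s$ exceeds an absolute constant, then
\[
r_m\gtrsim(s^2N)^{1/3},\qquad\mathcal C_m\gtrsim sNL^2 .
\]
\end{enumerate}
All implied constants are absolute.
\end{theorem}

\noindent Thus, for fixed $\eps$ and $s$, the rank property fails by a power of $N$, and yet the dyadic spherical harmonic transform has cost $\asymp N^2\log^2N$. The adapted partitions of Theorem \ref{T2} reduce this to $O(N^2\log N)$.

These results concern the application of a factorization in exact arithmetic. We do not estimate the cost of precomputing it.

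\subsection*{Historical remarks}

The butterfly algorithm is due to Michielssen and Boag \cite{MB}. Rank bounds were proved for Fourier and Fourier--Bessel kernels in \cite{OWR}, and for Fourier integral operators by Cand\`es, Demanet, and Ying \cite{CDY}. Such proofs use expansions of the kernel. Recently, Beckman, Potter, and O'Neil \cite{BPO} applied the algorithm to Laplace--Beltrami eigenfunctions and analyzed the flat periodic square.

Tygert \cite{T3} states the rank property as a hypothesis and tests the algorithm numerically for associated Legendre functions. His method has been used in cosmology \cite{S} and weather prediction \cite{WHM}. Seljebotn \cite{S} reports the scaling $N^2\log^2N$ at the resolutions of practical interest, whereas $N^2\log^3N$ is quoted in \cite{BCY}. Bremer, Chen, and Yang \cite{BCY} point out that turning points obstruct the rank property for $m>0$. They propose a variant that avoids the turning points, whose complexity estimate depends on a conjectured rank bound. We do not analyze that variant, but see Remark \ref{osc}.

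The order $N\log N$ itself is attained by a different method, which combines divide and conquer for tridiagonal matrices with the fast multipole method \cite{GE,T2}. The point of Theorem \ref{T2} is that butterfly factorizations always attain it.

Our proofs use the fact, familiar from divide and conquer, that a section of a Jacobi matrix is coupled to the rest with rank two. We combine it with the rational approximation argument for matrices of low displacement rank, in the form given by Beckermann and Townsend \cite{BT}. The counting argument for \eqref{sum} is in the spirit of well-separated pair decompositions \cite{CK}. Theorem \ref{T3}(i) also needs the pointwise estimates of Casarino, Ciatti, and Martini \cite{CCM}.

\subsection*{Structure of the paper}

Section \ref{S2} contains the proof of Theorem \ref{T1} and its first consequences. In Section \ref{S3} we estimate the global error of a butterfly factorization and prove Theorem \ref{T2}. Section \ref{S4} treats the associated Legendre functions. In Section \ref{S5} we carry \eqref{sum} over to Sturm--Liouville operators.

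\subsection*{Notation associated to butterfly factorizations}

We write $f\lesssim g$ if $f\le Cg$ with an absolute constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The matrix $M_I$ consists of the rows of $M$ with index in $I$. Spectral projections are denoted by $\chi_S(B)$. Recall that $\rank_\eps T$ is the least rank of an operator within distance $\eps$ of $T$. It does not increase on passing to a submatrix.

\begin{definition}\label{D1}
Split the set of rows repeatedly into two intervals whose lengths differ by at most one. This gives a binary tree with root $I_0$. The parent of a node $I$ is denoted by $\hat I$. For each node $I$, let $\mathcal Q_I$ be a partition of the columns into intervals, such that each element of $\mathcal Q_I$ is a union of elements of $\mathcal Q_{\hat I}$.

For $\Lambda\in\mathcal Q_I$, put $r_{I,\Lambda}:=\rank_\eps M_{I,\Lambda}$, and let $Z_{I,\Lambda}$ consist of the $r_{I,\Lambda}$ leading right singular vectors of $M_{I,\Lambda}$. Set $Z_I:=\bigoplus_{\Lambda\in\mathcal Q_I}Z_{I,\Lambda}$. The \textit{butterfly factorization with tolerance $\eps$} is the linear map $v\mapsto\widetilde Mv$ given by
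\[
c_{I_0}=Z_{I_0}^*v,\qquad c_I=(Z_I^*Z_{\hat I})\,c_{\hat I},\qquad(\widetilde Mv)|_I=(M_IZ_I)\,c_I\quad\text{for leaves }I.
\]
The matrices $Z_{I_0}^*$ and $Z_I^*Z_{\hat I}$ are block diagonal. The \textit{cost} is the number of stored entries, and hence of multiplications:
\begin{equation}\label{cost}
\mathcal C=\sum_{\Lambda\in\mathcal Q_{I_0}}r_{I_0,\Lambda}|\Lambda|
+\sum_{I\ne I_0}\sum_{\Lambda\in\mathcal Q_I}r_{I,\Lambda}\sum_{\substack{\Lambda'\in\mathcal Q_{\hat I}\\ \Lambda'\subseteq\Lambda}}r_{\hat I,\Lambda'}
+\sum_{I\text{ leaf}}|I|\sum_{\Lambda\in\mathcal Q_I}r_{I,\Lambda}.
\end{equation}
Suppose that $n=N$ and $s\le N$ are powers of two. The factorization is \textit{dyadic with leaf size $s$} if all leaves have length $s$ and each $\mathcal Q_I$ consists of $|I|/s$ intervals of equal length.
\end{definition}

\noindent Implementations often use interpolative decompositions in place of singular vectors. We use the latter because they realize the smallest possible ranks.

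\section{On the numerical rank of a block}\label{S2}

Let $X:=\operatorname{diag}(x_1,\dots,x_N)$. By \eqref{rec}, the matrix $J_IM_I-M_IX$ vanishes outside its first and last row. We therefore work in the following setting:
\begin{equation}\label{disp}
B=B^*,\qquad X=X^*,\qquad\|T\|\le1,\qquad\rank(BT-TX)\le2 .
\end{equation}
Here $B$ acts in a finite-dimensional space, and $X$ is a bounded operator in a Hilbert space. We write $\nu(S)$ for the number of eigenvalues of $B$ in $S$.

Condition \eqref{disp} is invariant under a common translation or reflection of $B$ and $X$. It also passes to $\chi_S(B)T\chi_{S'}(X)$, with $B$ and $X$ restricted to the corresponding spectral subspaces. Hence we may treat each part of the spectrum with its own rational function, using the following known fact.

\begin{lemma}[{cf.\ \cite[Section 2]{BT}}]\label{L1}
Assume \eqref{disp}. Let $f,g$ be polynomials of degree at most $d$, such that $f$ has no zero on the spectrum of $B$ and $g$ has no zero on the spectrum of $X$. Then
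\[
\rank\Big(T-\frac gf(B)\,T\,\frac fg(X)\Big)\le2d .
\]
\end{lemma}

\begin{proof}
There are polynomials $\psi_i$ with $f(y)g(x)-g(y)f(x)=(y-x)\sum_{i=0}^{d-1}y^i\psi_i(x)$. Thus
\[
f(B)Tg(X)-g(B)Tf(X)=\sum_{i=0}^{d-1}B^i(BT-TX)\psi_i(X).
\]
Multiply by $f(B)^{-1}$ from the left and by $g(X)^{-1}$ from the right.
\end{proof}

\begin{lemma}\label{L2}
Assume \eqref{disp} and $TT^*=1$. For every compact interval $\Gamma$ of positive length, $T\chi_\Gamma(X)$ has at least $\nu(\frac12\Gamma)-2$ singular values that are $\ge\sqrt3/2$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is centered at $0$. Put $P:=\chi_{\frac12\Gamma}(B)$ and $Q:=\chi_\Gamma(X)$. Lemma \ref{L1}, with $f(z)=1$ and $g(z)=z$, gives $PT(1-Q)=R+E$, where $\rank R\le2$ and $\|E\|\le\frac12$. For $v\in\ran P\cap\ker R^*$ we obtain
\[
\|QT^*v\|^2=\|v\|^2-\|(1-Q)T^*v\|^2\ge\tfrac34\|v\|^2 .
\]
This subspace has dimension at least $\nu(\frac12\Gamma)-2$.
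\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Estimate \eqref{low} follows from Lemma \ref{L2} with $B=J_I$ and $T=M_I$.

For the upper bounds, let $B,T$ be any pair that satisfies \eqref{disp} with our diagonal matrix $X$. Write $T_\Lambda$ and $X_\Lambda$ for the restrictions to the columns in $\Lambda$. Let $\Gamma_*$ be the convex hull of all nodes. Instead of \eqref{sum} we prove the stronger estimate
\begin{equation}\label{gen}
\sum_{i=1}^q\rank_\eps T_{\Lambda_i}\le5\nu(3\Gamma_*)+34kq .
\end{equation}

\medskip\noindent\textbf{Step 1.} \textit{Distant eigenvalues.}
Suppose that $x_j\in\Gamma$ for $j\in\Lambda$, and let $c$ be the center of $\Gamma$. For a set $F$ disjoint from $2\Gamma$, apply Lemma \ref{L1} to $\chi_F(B)T_\Lambda$ with $f(z)=(z-c)^k$ and $g(z)=1$. This gives
\begin{equation}\label{far}
\chi_F(B)T_\Lambda=R_F+E_F,\qquad\rank R_F\le2k,\qquad\|E_F\|\le2^{-k},
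\end{equation}
with $\ran E_F\subseteq\ran\chi_F(B)$. Taking $F=\mathbb R\setminus2\Gamma$ and noting that $\chi_{2\Gamma}(B)$ has rank $\nu(2\Gamma)$, we get \eqref{up}.

Summing \eqref{up} does not give \eqref{gen}, because the doubles of disjoint intervals can have unbounded overlap. The remaining steps deal with this.

\medskip\noindent\textbf{Step 2.} \textit{Shells.}
Intervals $\Lambda_i$ with at most one element contribute at most $1$ to \eqref{gen} and can be discarded. Let $[\alpha_i,\beta_i]$ be the convex hull of $\{x_j:j\in\Lambda_i\}$, and $d_i>0$ its length. These hulls are disjoint, and we number them from left to right. For $\rho\in2^{\mathbb Z}$ with $\rho\le d_i$, define the left and right \textit{shells of size $\rho$} by
\[
S^-_{i,\rho}:=(\alpha_i-\rho,\alpha_i-\rho/2],\qquad S^+_{i,\rho}:=[\beta_i+\rho/2,\beta_i+\rho).
\]
For fixed $i$, the real line is the disjoint union of $[\alpha_i,\beta_i]$, these shells, and a set $F_i$. The largest size exceeds $d_i/2$, so $F_i$ is disjoint from $2[\alpha_i,\beta_i]$. All shells lie in $3\Gamma_*$.

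Fix $i$, and translate so that $\alpha_i=0$. For $S=S^-_{i,\rho}$, apply Lemma \ref{L1} to $\chi_S(B)T_{\Lambda_i}$ with
\[
f(z)=z^{k-1},\qquad g(z)=(z+2\rho/3)^k .
\]
For $y\in S$ we have $|y+2\rho/3|\le|y|/3\le\rho/3$, and hence $|g(y)/f(y)|\le3^{-k}\rho$. For $x\ge0$ we have $|f(x)/g(x)|\le x(x+2\rho/3)^{-2}$, since $k\ge2$. Therefore $\chi_S(B)T_{\Lambda_i}=R_S+E_S$, where $\rank R_S\le2k$, $\ran E_S\subseteq\ran\chi_S(B)$, and
\[
\|E_Sv\|\le3^{-k}\|\omega_\rho(X_{\Lambda_i})v\|,\qquad\omega_\rho(x):=\frac{\rho x}{(x+2\rho/3)^2}.
\]
With $u=3x/(2\rho)$,
\[
\omega_\rho(x)=\frac32\,\frac u{(1+u)^2}\le\min\Big\{\frac38,\ 3\Big(\frac1{1+u}-\frac1{1+2u}\Big)\Big\}.
\]
The second bound telescopes when $\rho$ runs through $2^{\mathbb Z}$. Thus $\sum_\rho\omega_\rho(x)^2\le9/8$ for all $x\ge0$. Right shells are treated in the same way after a reflection.

Now use this approximation on those shells of index $i$ for which $\nu(S)>2k$, use \eqref{far} on $F_i$, and keep all other parts of $T_{\Lambda_i}$ unchanged. The errors have mutually orthogonal ranges. The square of the norm of their sum is therefore at most
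\[
4^{-k}+\tfrac94\,9^{-k}\le2\cdot4^{-k}\le\eps^2 .
\]
We conclude that
\begin{equation}\label{shell}
\rank_\eps T_{\Lambda_i}\le\nu([\alpha_i,\beta_i])+2k+\sum_{\pm}\sum_{\rho\le d_i}\min\{\nu(S^\pm_{i,\rho}),2k\}.
\end{equation}

\medskip\noindent\textbf{Step 3.} \textit{Counting the shells.}
For fixed $\rho$, the intervals $(\alpha_i-\rho,\alpha_i]$ with $d_i\ge\rho$ are pairwise disjoint, because $\alpha_{i'}-\alpha_i>d_i$ for $i'>i$. Call $S^-_{i,\rho}$ \textit{marked} if $(\alpha_i-\rho,\alpha_i-\rho/4]$ contains one of the points $\alpha_j$.

Put $\gamma_j:=\alpha_{j+1}-\alpha_j$. If $S^-_{i,\rho}$ is marked, then $(\alpha_i-\rho,\alpha_i]$ contains gaps $[\alpha_j,\alpha_{j+1}]$ of total length at least $\rho/4$. Each of them is shorter than $\rho$. By disjointness, the number of marked shells is at most
\[
\sum_{\rho\in2^{\mathbb Z}}\frac4\rho\sum_{j:\,\gamma_j<\rho}\gamma_j
=4\sum_{j=1}^{q-1}\gamma_j\sum_{\rho>\gamma_j}\frac1\rho\le8q .
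\]

Next, every $y\in\mathbb R$ lies in at most two unmarked left shells. To see this, let $S^-_{j,\rho'}$ be the smallest left shell containing $y$. If $y\in S^-_{i,\rho}$ with $\rho\ge4\rho'$, then
\[
\alpha_i-\rho<y<\alpha_j<y+\rho'\le\alpha_i-\rho/4 ,
\]
so $S^-_{i,\rho}$ is marked. Only the sizes $\rho'$ and $2\rho'$ remain, and left shells of equal size are disjoint.

Estimate the minimum in \eqref{shell} by $2k$ on marked shells and by $\nu(S)$ on unmarked ones. Summed over $i$, the left shells contribute at most $16kq+2\nu(3\Gamma_*)$. By reflection, so do the right shells. The first two terms in \eqref{shell} contribute at most $\nu(3\Gamma_*)+2kq$. This proves \eqref{gen}, and \eqref{sum} follows since $J_I$ has $|I|$ eigenvalues.
\end{proof}

\subsection*{Immediate consequences of Theorem \ref{T1}}

Summing \eqref{sum} over the row intervals gives the rank property in the mean.

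\begin{corollary}\label{C1}
Partition the rows of $M$ into $p$ intervals and the columns into $q$ intervals. Then
\[
\frac1{pq}\sum_{I,\Lambda}\rank_\eps M_{I,\Lambda}\le\frac{5n}{pq}+34k .
\]
In particular, on each level of a dyadic butterfly factorization with leaf size $s$, the mean rank is at most $5s+34k$.
\end{corollary}

\begin{remark}
The term proportional to $|I|$ in \eqref{sum} is necessary. Suppose that the rows of $M_I$ are orthonormal, that the $\Lambda_i$ cover all columns, and that $\eps^2q<1$. Approximating each block within $\eps$ changes $M_I$ by less than $1$ in norm, so the result still has rank $|I|$.
\end{remark}

\begin{remark}
The matrices in \cite{T3} differ from \eqref{Mm}: even and odd degrees are separated, and the nodes $x_j>0$ depend on $m$. They are orthogonal, and their transposes satisfy \eqref{rec} with the nodes $x_j^2$. Hence Theorems \ref{T1} and \ref{T2} apply to them, uniformly in $m$.
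\end{remark}

\section{Butterfly factorizations with adapted partitions}\label{S3}

The tolerance in Definition \ref{D1} refers to single blocks. We first relate it to the error of the whole transform.

\begin{lemma}\label{L3}
Every butterfly factorization with tolerance $\eps$ satisfies
\[
\|M-\widetilde M\|\le\eps\sqrt{nN}\,\big(1+\lceil\log_2n\rceil\big).
\]
\end{lemma}

\begin{proof}
The matrix $\Pi_I:=Z_IZ_I^*$ is an orthogonal projection. Since $M_I(1-\Pi_I)$ consists of at most $N$ blocks of norm at most $\eps$, its norm is at most $\eps\sqrt N$. Let $I$ be a leaf and $I_0\supseteq\dots\supseteq I_t=I$ its chain of ancestors, so that $t\le\lceil\log_2n\rceil$. Then $\widetilde M_I=M_I\Pi_{I_t}\cdots\Pi_{I_0}$, and
\[
M_I-\widetilde M_I=\sum_{u=0}^tM_I(1-\Pi_{I_u})\Pi_{I_{u-1}}\cdots\Pi_{I_0}.
\]
Each term has norm at most $\eps\sqrt N$, because $M_I$ consists of rows of $M_{I_u}$. There are at most $n$ leaves.
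\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $R:=68k$. Split a row interval if and only if its length exceeds $R$. The partitions $\mathcal Q_I$ are constructed from the root downwards. At the root start from single columns, and at any other node $I$ start from $\mathcal Q_{\hat I}$. As long as there are two adjacent intervals whose union $\Lambda$ satisfies $\rank_\eps M_{I,\Lambda}\le R$, merge them.

Since $M_{I,\Lambda}$ is a submatrix of $M_{\hat I,\Lambda}$, we have $r_{I,\Lambda}\le R$ throughout. Suppose that $\mathcal Q_I$ has $q$ elements, and form $q':=\lfloor q/2\rfloor$ disjoint pairs of neighbors. None of these pairs can be merged. Applying \eqref{sum} to their unions gives
\[
Rq'\le5|I|+34kq'=5|I|+\tfrac12Rq' .
\]
Hence $q\le1+20|I|/R$, and
\[
\sum_{\Lambda\in\mathcal Q_I}r_{I,\Lambda}\le R+20|I| .
\]

The first term in \eqref{cost} is at most $RN$. If $I$ is not a leaf, then $|I|>R$, and its two children together contribute at most $2R(R+20|I|)\le42R|I|$ to the second term. Such nodes occur on at most $\lceil\log_2n\rceil$ levels, and on each level their lengths add up to at most $n$. Finally, a leaf contributes at most $21R|I|$ to the third term. Adding up proves the assertion.
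\end{proof}

\noindent Together with Lemma \ref{L3}, this shows the following.

\begin{corollary}
Let $n\le N$, $N\ge2$, and $0<\delta<1$. Then $M$ has a butterfly factorization with $\|M-\widetilde M\|\le\delta$ and cost $O(N\log N\log(N/\delta))$, where the implied constant is absolute.
\end{corollary}

\section{The dyadic algorithm for associated Legendre functions}\label{S4}

In this section $M=M^{(m)}$. On the level of the dyadic factorization with $q$ column intervals, the row intervals have length $h=sq$. There are $L$ levels, each containing $N/s$ blocks.

Write $x_j=\cos\theta_j$. Bruns' inequalities \cite[Section 6.21]{Sz} state that
\[
\frac{2j-1}{2N+1}\pi\le\theta_j\le\frac{2j}{2N+1}\pi ,
\]
and so $(j-1)\pi/N<\theta_j<j\pi/N$. Hence the $i$-th column interval is $\Lambda_i=\{j:x_j\in\Gamma_i\}$, where
\begin{equation}\label{Gam}
\Gamma_i:=\Big[\cos\frac{i\pi}q,\cos\frac{(i-1)\pi}q\Big],\qquad
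|\Gamma_i|=2\sin\frac\pi{2q}\,\sin\phi_i,\qquad\phi_i:=\frac{(2i-1)\pi}{2q}.
\end{equation}

\subsection{Upper bounds}

We use the following estimate from \cite[Sections 1 and 3]{CCM}. For $0\le m\le l$ and $|x|\le1$, with $\lambda:=l+\frac12$,
\begin{equation}\label{ccm}
\Pb_l^m(x)^2\lesssim\Big(\delta_{l,m}+\Big|1-x^2-\frac{m^2}{\lambda^2}\Big|\Big)^{-1/2}.
\end{equation}
Here $\delta_{l,m}=(1+l)^{-1}$ if $m\ge\lambda/2$, and $\delta_{l,m}=(1+m)^{4/3}(1+l)^{-2}$ otherwise.

\begin{lemma}\label{L4}
For $m\le l<N$, put $F_l(\theta):=\Pb_l^m(\cos\theta)^2\sin\theta$, and define $\vartheta_l\in[0,\pi/2)$ by $\sin\vartheta_l=m/\lambda$. Then, for $0<\theta<\pi$,
\begin{align}
F_l(\theta)&\lesssim\sqrt N\,\Big(1+\Big|\lambda-\frac m{\sin\theta}\Big|\Big)^{-1/2},\label{F1}\\
F_l(\theta)&\lesssim(\cos\vartheta_l)^{-1/2}\big(|\theta-\vartheta_l|^{-1/2}+|\pi-\theta-\vartheta_l|^{-1/2}\big).\label{F2}
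\end{align}
\end{lemma}

\begin{proof}
Put $y:=\lambda\sin\theta$. In both cases of \eqref{ccm} we have $\delta_{l,m}\gtrsim(1+m)/\lambda^2$. Moreover,
\[
1+m+|y^2-m^2|\ge\tfrac12y(1+|y-m|),
\]
as one sees by distinguishing $|y-m|\ge1$ and $|y-m|<1$. Thus
\begin{equation}\label{F0}
F_l(\theta)\lesssim\Big(\frac y{1+|y-m|}\Big)^{1/2}.
\end{equation}
Dividing numerator and denominator by $\sin\theta$ gives \eqref{F1}. For \eqref{F2} we may assume $\theta\le\pi/2$, by symmetry. Then $y\le\lambda$, and concavity of the cosine yields
\[
\frac{|y-m|}\lambda=2\cos\frac{\theta+\vartheta_l}2\,\sin\frac{|\theta-\vartheta_l|}2\ge\frac{|\theta-\vartheta_l|}\pi\cos\vartheta_l .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
\textbf{Step 1.} \textit{A bound for each rank.}
Let $I$ be a row interval of length $h$ and $I':=I\cap[m,N)$. If $I'$ is empty, the corresponding blocks vanish. Otherwise define $T:L^2(-1,1)\to\mathbb C^{I'}$ by $(Tv)_l=\int v\,\Pb_l^m$. Then $TT^*=1$, and \eqref{disp} holds with $B=J_{I'}$ and with multiplication by $x$ as the operator $X$. Lemma \ref{L2} bounds the Hilbert--Schmidt norm of $T\chi_{4\Gamma_i}(X)$ from below:
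\[
\tfrac34\big(\nu_{I'}(2\Gamma_i)-2\big)\le\sum_{l\in I'}\int_{4\Gamma_i\cap[-1,1]}\Pb_l^m(x)^2\,dx .
\]
If $\theta\in[0,\pi]$ and $\cos\theta\in4\Gamma_i$, then concavity of the sine and \eqref{Gam} give
\[
\frac{|\theta-\phi_i|}\pi\sin\phi_i\le|\cos\theta-\cos\phi_i|\le\frac52|\Gamma_i|\le\frac{5\pi}{2q}\sin\phi_i .
\]
So $|\theta-\phi_i|\le25/q$. Applying \eqref{up} to $I'$, we arrive at
\begin{equation}\label{ru}
r_{I,\Lambda_i}\lesssim k+\sum_{l\in I'}u_{l,i},\qquad
u_{l,i}:=\int_{\{\theta\in(0,\pi):\,|\theta-\phi_i|\le25/q\}}F_l(\theta)\,d\theta .
\end{equation}

\medskip\noindent\textbf{Step 2.} \textit{The largest rank.}
By \eqref{F1}, $\sum_{l\in I'}F_l(\theta)\lesssim\sqrt{Nh}$ for every $\theta$. Hence $r_{I,\Lambda_i}\lesssim k+s\sqrt{N/h}$. Trivially, $r_{I,\Lambda_i}\le h$. The bound for $r_m$ follows from
\[
\min\big\{h,s\sqrt{N/h}\big\}\le h^{1/3}\big(s\sqrt{N/h}\big)^{2/3}=(s^2N)^{1/3}.
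\]

\medskip\noindent\textbf{Step 3.} \textit{The cost.}
Integration of \eqref{F2} gives
\[
u_{l,i}^2\lesssim\frac1{q\cos\vartheta_l}\Big(\frac1{1+q|\phi_i-\vartheta_l|}+\frac1{1+q|\pi-\phi_i-\vartheta_l|}\Big),
\]
and therefore $\sum_iu_{l,i}^2\lesssim\log(2q)/(q\cos\vartheta_l)$. Since
\[
\cos^2\vartheta_l\ge1-\sin\vartheta_l\ge\frac{l-m+\frac12}N ,
\]
we have $\sum_{l=m}^{N-1}1/\cos\vartheta_l\lesssim N$. Let $W_q$ be the sum of the squared ranks on the present level. From \eqref{ru} and the Cauchy--Schwarz inequality,
\[
W_q\lesssim\frac Ns\,k^2+h\sum_{l=m}^{N-1}\sum_{i=1}^qu_{l,i}^2\lesssim N\Big(\frac{k^2}s+s\log(2q)\Big).
\]

The first and third terms in \eqref{cost} are at most $sN$ each. A summand of the second term has the form $r(r'+r'')\le r^2+\frac12(r'^2+r''^2)$, and each block of a parent occurs for two children. Thus $\mathcal C_m\le2sN+2\sum_qW_q$. Summation over the $L$ levels finishes the proof.
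\end{proof}

\begin{remark}
For $m=0$, \eqref{F0} gives $F_l\lesssim1$, and \eqref{ru} becomes $r_{I,\Lambda_i}\lesssim k+s$. So all dyadic blocks of the Legendre transform have bounded rank.
\end{remark}

\subsection{Lower bounds}

From now on, $N/8\le m\le3N/8$ and $N/s$ is sufficiently large. For adjacent intervals $\Lambda',\Lambda''$ and any row interval $I$, we have
\begin{equation}\label{two}
\rank_{3/4}M_{I,\Lambda'\cup\Lambda''}\le\rank_\eps M_{I,\Lambda'}+\rank_\eps M_{I,\Lambda''},
\end{equation}
because $\sqrt2\,\eps<3/4$.

The additional logarithm in the cost comes from the blocks near the turning points.

\begin{lemma}\label{L5}
Suppose that $120sq^2\le N$. Let $I\subseteq[N/2,N)$ be a row interval of length $h=sq$, and put $\xi:=2a_{\min I}$. If $\Gamma_i\subseteq[\xi-u,\xi]$ with $0<u\le540^{-2}$, then
\[
\rank_{3/4}M_{I,\Lambda_i}\ge\frac s{180\sqrt u}.
\]
\end{lemma}

\begin{proof}
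By \eqref{al},
\[
(2a_l)^2=1-\frac{4m^2-1}{4l^2-1}.
\]
For real $l\in[N/2,N]$, this quantity lies between $7/16$ and $1-3/256$, and its derivative lies between $0$ and $3/N$. Hence the derivative of $2a_l$ is at most $3/N$. It follows that $J_I$ differs by at most $3h/N$ in norm from the Jacobi matrix with zero diagonal and constant off-diagonal $\xi/2$. The eigenvalues of the latter are
\begin{equation}\label{free}
\xi\cos\frac{j\pi}{h+1},\qquad j=1,\dots,h .
\end{equation}

Since $\cos\phi_i\in\Gamma_i\subseteq[0,\xi]$, we have $\sin\phi_i\ge\sqrt3/16>1/10$. Then \eqref{Gam} gives $|\Gamma_i|\ge1/(5q)$, and so $3h/N\le|\Gamma_i|/8$. By Weyl's inequality, $\nu_I(\frac12\Gamma_i)$ is at least the number of points \eqref{free} in $\frac14\Gamma_i$.

On $\frac14\Gamma_i$, the derivative of $\arccos(x/\xi)$ has modulus $(\xi^2-x^2)^{-1/2}\ge(2u)^{-1/2}$. Consequently,
\[
\nu_I(\tfrac12\Gamma_i)\ge\frac{h+1}\pi\cdot\frac{|\Gamma_i|}{4\sqrt{2u}}-1\ge\frac s{90\sqrt u}-1 .
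\]
Now apply \eqref{low}, and note that $3\le s/(180\sqrt u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
\textbf{Step 1.} \textit{The largest rank.}
Let $h$ be the largest power of two with $49h^3\le s^2N$. As $N/s$ is large, $q=h/s\ge4$ and $m+2h\le N$. There is a dyadic row interval $I\subseteq[m,m+2h)$ of length $h$. On it, \eqref{al} gives $a_l^2\le4h/(3l)\le32h/(3N)$. Therefore
\[
\|J_I\|\le7\sqrt{h/N}\le1/q .
\]
The interval $\Gamma:=\Gamma_{q/2}\cup\Gamma_{q/2+1}$ is centered at $0$ and contains $[-2/q,2/q]$. Thus $\nu_I(\frac12\Gamma)=h$. By \eqref{low} and \eqref{two}, we get $2r_m\ge h-2\gtrsim(s^2N)^{1/3}$.

\medskip\noindent\textbf{Step 2.} \textit{The cost.}
In the second term of \eqref{cost}, the inner sum is at least
\[
\rank_{3/4}M_{\hat I,\Lambda}\ge\rank_{3/4}M_{I,\Lambda},
\]
by \eqref{two}. Hence $\mathcal C_m$ is at least the sum of $(\rank_{3/4}M_{I,\Lambda})^2$ over all blocks with $I\ne I_0$.

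Put $c_0:=540^{-2}/(2\pi)$, and consider a level with $c_0^{-1}\le q\le\sqrt{N/(120s)}$. Let $I\subseteq[N/2,N)$ be one of its row intervals, and let $\xi$ be as in Lemma \ref{L5}. Enumerate the intervals $\Gamma_i\subseteq[-1,\xi]$ from right to left. Since $|\Gamma_i|\le\pi/q$, the $j$-th of them lies in $[\xi-2\pi j/q,\xi]$. Lemma \ref{L5} applies for $j\le c_0q$ and yields
\[
\sum_{i=1}^q(\rank_{3/4}M_{I,\Lambda_i})^2\gtrsim s^2q\sum_{1\le j\le c_0q}\frac1j\ge s^2q\log(c_0q).
\]
There are $N/(2sq)$ such row intervals, so the level contributes $\gtrsim sN\log(c_0q)$. Summing over the admissible powers of two $q$, we obtain $\mathcal C_m\gtrsim sNL^2$.
\end{proof}

\begin{remark}\label{osc}
Staying on the oscillatory side of the turning points does not by itself restore the rank property. Let $m=\lfloor N/\sqrt8\rfloor$, and consider the square submatrix given by $N/2\le l<N$ and $\pi/4<\theta_j<3\pi/4$. All its entries lie in the oscillatory region $\sin\theta_j>\sin\vartheta_l$.

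Let $q$ be the largest power of two with $120sq^2\le N$, and take $I=[N/2,N/2+sq)$. Then $0\le\xi-\cos(\pi/4)\lesssim1/N$. Thus Lemma \ref{L5} applies to $\Gamma_{q/4+1}$ with some $u\lesssim1/q$. The resulting block lies in our submatrix, has $sN$ entries, and has rank $\gtrsim s(N/s)^{1/4}$.
\end{remark}

\section{Reformulation for Sturm--Liouville operators}\label{S5}

Consider the regular problem
\begin{equation}\label{SL}
-(\kappa u')'+Vu=xwu\qquad\text{on }(a,b)
\end{equation}
with separated self-adjoint boundary conditions. Here $1/\kappa,V,w\in L^1(a,b)$ are real, and $\kappa,w>0$ a.e. Let $x_1<x_2<\dots$ be the eigenvalues and $u_j$ the real eigenfunctions, orthonormal in $L^2((a,b),w)$. For a subinterval $I$ and a finite index set $\Lambda$, define
\[
M_{I,\Lambda}:\mathbb C^\Lambda\to L^2(I,w),\qquad M_{I,\Lambda}v:=\sum_{j\in\Lambda}v_ju_j|_I .
\]

\begin{theorem}\label{T4}
Partition $(a,b)$ into $p$ intervals $I$, and $\{1,\dots,N\}$ into $q$ intervals $\Lambda$. Then
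\[
\sum_{I,\Lambda}\rank_\eps M_{I,\Lambda}\le5N^*+34kpq,\qquad N^*:=\#\{j\ge1:x_j\le2x_N-x_1\}.
\]
\end{theorem}

\noindent For a fixed operator, Weyl's asymptotics give $N^*/N\to\sqrt2$ as $N\to\infty$. No smoothness of the coefficients is needed.

\begin{proof}
Let $I$ have endpoints $c<d$. Let $y_i$ and $\varphi_i$ be the eigenvalues and real orthonormal eigenfunctions of \eqref{SL} on $I$ with Dirichlet conditions. For $i\le n$ and $j\le N$, put $T_{i,j}:=\int_I\varphi_iu_jw$. Then $\|T\|\le1$, and Green's formula reads
\[
(y_i-x_j)T_{i,j}=(\kappa\varphi_i')(c)\,u_j(c)-(\kappa\varphi_i')(d)\,u_j(d).
\]
So \eqref{disp} holds with $B=\operatorname{diag}(y_1,\dots,y_n)$, and \eqref{gen} applies.

As $n\to\infty$, the singular values of $T_\Lambda$ converge to those of $M_{I,\Lambda}$. Hence $\rank_\eps M_{I,\Lambda}\le\rank_\eps T_\Lambda$ for large $n$, and
\[
\sum_\Lambda\rank_\eps M_{I,\Lambda}\le5\,\#\{i:y_i\le2x_N-x_1\}+34kq .
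\]
By Dirichlet bracketing, the eigenvalue counts on the right add up to at most $N^*$ when we sum over $I$.
\end{proof}

\end{document}
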